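\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The $n$-Liouville equation on a half space]{The $n$-Laplacian Liouville equation on a half space: Neumann data of either sign and slow volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ and all $K,c\in\R$, we classify the solutions of $-\Delta_nu=Ke^u$ in $\R^n_+$ with $|\nabla u|^{n-2}\partial_\nu u=ce^{\frac{n-1}{n}u}$ on the boundary, assuming only that $e^u$ is integrable. This settles the negative Neumann case left open by Dai, Gui, Hu and Peng, and removes their hypothesis on the boundary mass. For $K>0$ and $c\ge0$ we also dispense with finite volume: it suffices that the volume in $B_R$ be $o(R^{(n-1)/n})$, or $o(R)$ if $n=2$. The same holds in the whole space, where it strengthens Esposito's theorem. In every dimension there are other solutions with volume of order $R$.
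\end{abstract}
\maketitle
{\small\noindent{\bf Keywords:} $n$-Liouville equation, nonlinear Neumann condition, classification, volume growth, Pohozaev identity.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $n\ge2$, $K,c\in\R$ and $\Gamma=\partial\R^n_+$. We study the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_nu=Ke^u&\text{in }\R^n_+,\\
|\nabla u|^{n-2}\dfrac{\partial u}{\partial\nu}=c\,e^{\frac{n-1}{n}u}&\text{on }\Gamma,
\end{cases}
\end{equation}
where $\nu=-e_n$. By a solution we mean a function that belongs to $W^{1,n}(B_R\cap\R^n_+)$ for every $R$ and satisfies
\[
\int_{\R^n_+}|\nabla u|^{n-2}\nabla u\cdot\nabla\psi=K\int_{\R^n_+}e^u\psi+c\int_\Gamma e^{\frac{n-1}{n}u}\psi\qquad\text{for all }\psi\in C_c^\infty(\R^n).
\]
We call $\int e^u$ the \emph{volume} and $\int_\Gamma e^{\frac{n-1}{n}u}$ the \emph{boundary mass}.

For $n=2$, Li and Zhu \cite{LZ} classified the solutions with $K=1$ and any $c$ for which both quantities are finite. Ou \cite{Ou} treated $K=0$, and Zhang \cite{Z} showed that finite volume is enough. Complex-analytic treatments are due to Hang and Wang \cite{HW} and to G\'alvez and Mira \cite{GM}.

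Problem \eqref{main} is the boundary version of
\begin{equation}\label{entire}
-\Delta_nu=Ke^u\qquad\text{in }\R^n.
\end{equation}
For $K>0$, the finite volume solutions of \eqref{entire} were found by Chen and Li \cite{CL} when $n=2$ and by Esposito \cite{E} for all $n$. Ciraolo, Esposito and Li \cite{CEL} gave another proof by the $P$-function method. See \cite{CL2,DGL} for anisotropic operators and for convex cones with zero Neumann data. Finite volume may be replaced by a logarithmic lower bound on $u$, see \cite{CMR,Cai}; as shown in \cite{Cai}, such a bound implies finite volume by a capacity estimate.

For general $n$ and $c\ne0$, the closest results are those of Dou, Han, Yuan and Zhou \cite{DHYZ}, for $K=0$ and $c>0$, and of Dai, Gui, Hu and Peng \cite{DGHP}, for $K=c=1$. Both adapt Zhou's work \cite{Zhou} on $p<n$, and both assume that the volume and the boundary mass are finite. The comparison arguments of \cite{DGHP} need $c>0$, and the negative case is left open there.

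\subsection{Main results}
Our first theorem covers all signs and assumes nothing about the boundary mass.

\begin{thm}\label{T1}
Let $n\ge2$ and $K,c\in\R$. Problem \eqref{main} has a solution with $\int_{\R^n_+}e^u<\infty$ if and only if
\begin{equation}\label{cond}
K+\tfrac{n-1}{n}(c^+)^{\frac n{n-1}}>0 .
\end{equation}
In that case these solutions are exactly the functions
\begin{equation}\label{bubble}
u(x)=n\log\frac{n\lambda}{K+\frac{n-1}{n}\big(\lambda|x-x^0|\big)^{\frac n{n-1}}},
\end{equation}
where $\lambda>0$, $x^0\in\R^n$ and $x^0_n=-c/\lambda$.
\end{thm}

Our second theorem allows the volume to grow like a power of the radius. Put
\[
d_2=1,\qquad d_n=\frac{n-1}{n}\quad\text{for }n\ge3 .
\]

\begin{thm}\label{T2}
Let $n\ge2$, $K>0$ and $c\ge0$. If $u$ solves \eqref{main} and
\[
\int_{B_R\cap\R^n_+}e^u=o(R^{d_n})\qquad\text{as }R\to\infty,
\]
then $u$ is given by \eqref{bubble} with $\lambda>0$ and $x^0_n=-c/\lambda$. Likewise, a weak solution $u\in W^{1,n}_{\rm loc}(\R^n)$ of \eqref{entire} with $\int_{B_R}e^u=o(R^{d_n})$ is given by \eqref{bubble} for some $\lambda>0$ and $x^0\in\R^n$.
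\end{thm}

\begin{rem}
For $K=c=1$, each theorem contains the classification in \cite{DGHP}, with a different normalization of $\lambda$. For $n=2$, Theorem \ref{T1} belongs to the planar theory recalled above. To our knowledge, Theorem \ref{T2} is new for $n\ge3$ even for equation \eqref{entire}.
\end{rem}

\begin{rem}
For every $n\ge2$, equation \eqref{entire} and problem \eqref{main} with $c=0$ have solutions whose volume in $B_R$ is comparable to $R$. For $n=2$ this is so for every $c$; see Appendix \ref{app}. Thus Theorem \ref{T2} is sharp for $n=2$, while for $n\ge3$ the best exponent lies in $[\frac{n-1}{n},1]$. We expect it to be $1$, but we have not proved this. When $c<0$ or $K\le0$, we treat only finite volume.
\end{rem}

\subsection{Crucial ingredients and sketch of the proof}
After even reflection, $w=-u$ solves $\Delta_nw=\mu$ for a measure $\mu$ on $\R^n$. For Theorem \ref{T1} we show that $\mu$ has finite total variation, and then find the asymptotics of $\nabla u$ from energy bounds between level sets. This step is insensitive to the sign of $\mu$. We conclude with an identity of Serrin--Zou type \cite{SZ}, as in \cite{CFR,Zhou,DHYZ,DGHP}. Our vector field is tangent to $\Gamma$, so no boundary term appears, and a hole-filling argument replaces the bounded remainder estimate for $u$ used in \cite{DGHP}.

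The main tool for Theorem \ref{T2} is an inequality for the stress tensor of an arbitrary $n$-subharmonic function (Proposition \ref{hyper}). It says that, up to an error at infinity, the masses on the two sides of a hyperplane attract each other. Milgrom \cite{Mil} conjectured such an attraction for nonlinear Poisson equations, and our proof was suggested by Brock's continuous symmetrization \cite{B}. If the volume were infinite, the Pohozaev identity would make the average attraction negligible at suitable large scales. Since the stress tensor is trace free, this would remain true after any subharmonic modification of $w$ in a ball. We construct a modification for which it is false.

\subsection{Structure of the paper}
Section 2 collects local estimates and known tools. Section 3 deals with the boundary mass and the asymptotics, and Section 4 with second derivatives. Theorem \ref{T1} is proved in Section 5. Section 6 contains the growth estimates and the hyperplane inequality, and Theorem \ref{T2} is proved in Section 7. The examples are in Appendix \ref{app}.

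\subsection{Some notation}\hfill

\noindent(1) $B_r=B_r(0)$ and $t^\pm=\max\{\pm t,0\}$. Repeated indices are summed, and $A:B=A_{ij}B_{ij}$. The letter $C$ denotes a positive constant that may change from line to line.

\noindent(2) $a(p)=|p|^{n-2}p$ and $\Phi(p)=|p|^n/n$. We often use
\begin{equation}\label{mono}
(a(p)-a(q))\cdot(p-q)\ge C^{-1}(|p|+|q|)^{n-2}|p-q|^2\ge C^{-1}|p-q|^n .
\end{equation}

\noindent(3) The stress tensor of a function $h$ is $S[h]=a(\nabla h)\otimes\nabla h-\Phi(\nabla h)I$. It is symmetric and trace free. We write $S_{rr}[h]=S[h]x\cdot x/|x|^2$.

\noindent(4) $\Sigma(r,\ell)=\{x\in\R^n:||x|-r|\le\ell\}$.

\section{Preliminaries}
Extend a solution $u$ of \eqref{main} evenly across $\Gamma$, and set
\[
w=-u,\qquad \sigma=e^{\frac{n-1}{n}u}\,\mathcal H^{n-1}|_\Gamma,\qquad \mu=Ke^u\,dx+2c\,\sigma,\qquad M(R)=\int_{B_R}e^u .
\]
Then $\Delta_nw=\mu$ in $\R^n$, that is,
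\begin{equation}\label{weak}
\int_{\R^n} a(\nabla w)\cdot\nabla\phi=-\int_{\R^n}\phi\,d\mu\qquad\text{for }\phi\in C_c^\infty(\R^n).
\end{equation}
If $c=0$, this is equation \eqref{entire}. In that case evenness is used only to see that $x_n^0=0$ in \eqref{bubble}, so our arguments cover all solutions of \eqref{entire}.

\begin{lem}\label{local}
We have $u\in C^{1,\theta}_{\rm loc}(\overline{\R^n_+})$ for some $\theta>0$. Suppose that $r^ne^u\le1$ in $B_{3r}(y)$, and let $k\in\R$. Then, with $C=C(n,K,c)$,
\begin{align}
\sup_{B_r(y)}|w-k|&\le C\Big(r^{-n}\int_{B_{2r}(y)}|w-k|^n\Big)^{1/n}+C,\label{sup}\\
\sup_{B_r(y)}(w-k)&\le C\inf_{B_r(y)}(w-k)+C\qquad\text{if }w\ge k\text{ in }B_{3r}(y).\label{harnack}
\end{align}
\end{lem}
\begin{proof}
By Trudinger's inequality and the trace theorem in $W^{1,1}$, every power of $e^u$ is locally integrable in $\R^n$ and on $\Gamma$. In a ball $B$ we may write $2c\sigma=\dv G$, where
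\[
G(x)=c\operatorname{sgn}(x_n)\,e^{\frac{n-1}{n}u(x',0)}\,\mathbf 1_B(x',0)\,e_n .
\]
Thus $\dv(a(\nabla w)-G)=Ke^u$ in $B$, with data in $L^q$ for every $q<\infty$. By Serrin's results \cite[Theorems 2, 6 and 8]{S}, $w$ is locally bounded and H\"older continuous. The gradient is then H\"older continuous up to $\Gamma$ by \cite{D,T,L}. If $r^ne^u\le1$ in $B=B_{3r}(y)$, the data are bounded by a constant after rescaling $B$ to unit size. Serrin's local bound and Harnack inequality then give \eqref{sup} and \eqref{harnack}.
\end{proof}

\begin{lem}\label{eps}
There is $\varepsilon_0=\varepsilon_0(n,K,c)>0$ such that $\int_{B_r(x)}e^u<\varepsilon_0$ implies $r^ne^{u(x)}<1$.
\end{lem}
\begin{proof}
Put $\rho=e^{-u/n}$ and suppose that $\rho(x)\le r$. Let $y$ maximize $(r-|y-x|)/\rho(y)$ over $\overline{B_r(x)}$, and put $\delta=r-|y-x|$. Then $\delta\ge\rho(y)$, and $\rho\ge\rho(y)/2$ in $B_{\delta/2}(y)$. Apply \eqref{harnack} with radius $s=\rho(y)/6$ and $k=w(y)-n\log2$. It gives $u\ge u(y)-C$ in $B_s(y)\subset B_r(x)$. Hence $\int_{B_r(x)}e^u\ge|B_1|6^{-n}e^{-C}=:\varepsilon_0$.
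\end{proof}

\begin{lem}[Pohozaev identity]\label{poho}
If $h\in C^1$ and $\Delta_nh=f$ is continuous in an open set, then $\dv S[h]=f\nabla h$ there in the sense of distributions. Moreover, for every $r>0$,
\begin{equation}\label{P}
r\int_{\partial B_r}S_{rr}[w]+Kr\int_{\partial B_r}e^u+\frac{2nc}{n-1}\,r\int_{\Gamma\cap\partial B_r}e^{\frac{n-1}{n}u}=n\,\mu(B_r).
\end{equation}
\end{lem}
\begin{proof}
Let $\zeta\ge0$ be a test function and $e\in\Sp$. Test the equation with $\zeta\,(h(\cdot+te)-h)$ and use $a(p)\cdot(q-p)\le\Phi(q)-\Phi(p)$. Dividing by $t$ and letting $t\downarrow0$ gives $-\int f\zeta\,\partial_eh\le\int S[h]e\cdot\nabla\zeta$. Replacing $e$ by $-e$ gives equality.

Since $\tr S[w]=0$, it follows that $\dv(S[w]x+Ke^ux)=nKe^u$ in each open half space. The vector field is continuous up to $\Gamma$, and its outer normal component there is $\frac{nc}{n-1}\,x'\cdot\nabla'e^{\frac{n-1}{n}u}$. Apply the divergence theorem to the two halves of $B_r$ and integrate by parts on $\Gamma\cap B_r$. If $c=0$, work directly in $B_r$.
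\end{proof}

We use the following facts from \cite[Chapters 3, 6 and 7]{HKM}. A continuous function is $n$-subharmonic if and only if it is a weak subsolution in $W^{1,n}_{\rm loc}$. A continuous supremum of $n$-subharmonic functions is $n$-subharmonic. If $W$ is $n$-subharmonic in $\R^n$, $g$ is $n$-subharmonic in a ball $B$, both are continuous and $g=W$ on $\partial B$, then replacing $W$ by $\max\{W,g\}$ in $B$ preserves $n$-subharmonicity. We also need two further results.

\begin{lem}[Kilpel\"ainen--Mal\'y {\cite[Theorem 1.6]{KM}}]\label{KM}
If $U\ge0$ is $n$-superharmonic in $B_{3r}(x)$ and $m=-\Delta_nU$, then $\int_0^r m(B_t(x))^{\frac1{n-1}}\frac{dt}{t}\le C(n)\,U(x)$.
\end{lem}

For an annulus $A=\{\rho_1\le|x-y|<\rho_2\}$ with $0\le\rho_1<\rho_2$, write $2A=\{\rho_1/2\le|x-y|<2\rho_2\}$.

\begin{lem}[Grigor'yan--Netrusov--Yau {\cite[Theorem 1.1]{GNY}}]\label{GNY}
Let $m$ be a finite nonatomic Borel measure on $\R^n$ and let $k\ge1$ be an integer. There are annuli $A_1,\dots,A_k$ such that the sets $2A_i$ are pairwise disjoint and $m(A_i)\ge m(\R^n)/(C(n)k)$ for each $i$.
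\end{lem}

\section{The boundary mass and the behavior at infinity}
We first show that an annulus of small volume carries a controlled boundary mass, whatever the ratio of its radii.

\begin{lem}\label{neck}
Let $c>0$ and $A=\{\rho_1\le|x-y|<\rho_2\}$. If $\int_{2A}e^u<\varepsilon_0$, then
\[
\sigma(A)\le C(n,K,c)\Big(1+K^-\int_{B_{\rho_2}(y)}e^u\Big).
\]
\end{lem}
\begin{proof}
In this proof $B_s$ stands for $B_s(y)$. If $x\neq y$ and $\frac34\rho_1\le|x-y|\le\frac54\rho_2$, then $B_{|x-y|/4}(x)\subset2A$. So by Lemma \ref{eps} the function
\[
z(x)=w(x)-n\log\frac{|x-y|}{4}
\]
is positive at such points. Applying \eqref{harnack} along a chain of balls of radius $s/12$, with $k=n\log(3s/16)$, we get
\begin{equation}\label{zh}
\max_{\partial B_s}z\le C\min_{\partial B_s}z+C\qquad\text{for }\rho_1<s<\rho_2 .
\end{equation}
Define $\Lambda$ by $2c\Lambda=1+(n+1)^{n-1}|\Sp|+K^-\int_{B_{\rho_2}}e^u$. If $\sigma(A)\le\Lambda$, we are done. Otherwise choose $s_1\in(\rho_1,\rho_2)$ with $\sigma(B_{s_1}\setminus B_{\rho_1})=\Lambda$. Let $l(x)=(n+1)\log|x-y|$. We claim that for $s_1<s<\rho_2$,
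\[
k_0:=\max_{\partial B_s}(w-l)\ \ge\ k_1:=\min_{\partial B_{s_1}}(w-l).
\]
Suppose not. Let $\phi=\min\{1,(w-l-k_0)^+/(k_1-k_0)\}$ in $B_s\setminus B_{s_1}$, and extend $\phi$ by $1$ inside and by $0$ outside. By \eqref{mono} and \eqref{weak},
\[
0\le\int_{B_s\setminus B_{s_1}}\big(a(\nabla w)-a(\nabla l)\big)\cdot\nabla\phi=-\int\phi\,d\mu+(n+1)^{n-1}|\Sp|\le-1,
\]
which is absurd.

The claim gives $\max_{\partial B_s}z\ge\log(s/s_1)$. By \eqref{zh}, there is $\delta=\delta(n,K,c)>0$ such that $e^{\frac{n-1}{n}u}\le Cs^{1-n}(s_1/s)^\delta$ on $\partial B_s$. Summing over dyadic annuli yields $\sigma(B_{\rho_2}\setminus B_{s_1})\le C$.
\end{proof}

\begin{prop}\label{bmass}
{\rm(i)} If $\int_{\R^n}e^u<\infty$, then $|\mu|(\R^n)<\infty$.

\noindent{\rm(ii)} If $K\ge0$ and $c\ge0$, then $\mu(B_R)\le C(1+M(17R))$ for every $R>0$.
\end{prop}
\begin{proof}
Both statements are trivial for $c=0$.

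(i) By Lemma \ref{eps},
\begin{equation}\label{decay}
w(x)\ge n\log(|x|/4)\qquad\text{for large }|x|.
\end{equation}
If $c>0$, apply Lemma \ref{neck} with $y=0$, $\rho_1$ large and $\rho_2\to\infty$. If $c<0$, test \eqref{weak} with $\phi=\min\{1,(t+1-w)^+\}$, which has compact support by \eqref{decay}. This gives $\int\phi\,d\mu\ge0$, whence $2|c|\,\sigma(\{w\le t\})\le K^+\int e^u$. Now let $t\to\infty$.

(ii) Apply Lemma \ref{GNY} to $\sigma|_{B_R}$ with $k=\lfloor M(17R)/\varepsilon_0\rfloor+2$. Each $A_i$ meets $B_R$. Let $y_i$ be its center. We may shrink its outer radius to at most $|y_i|+R$. If $|y_i|\ge5R$, then $B_R\subset2A_i$, which is impossible since $k\ge2$. Hence all the sets $2A_i$ lie in $B_{17R}$, and one of them has volume less than $\varepsilon_0$. For that one, Lemma \ref{neck} gives $\sigma(B_R)\le Ck\,\sigma(A_i)\le Ck$.
\end{proof}

The next proposition holds for all signs. For related asymptotics with sign-changing data in the whole space, see \cite{LTW}.

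\begin{prop}\label{asym}
If $\int_{\R^n}e^u<\infty$, then, uniformly as $|x|\to\infty$,
\[
\nabla u(x)=-\frac{n^2}{n-1}\frac{x}{|x|^2}+o\Big(\frac1{|x|}\Big),\qquad u(x)=-\Big(\frac{n^2}{n-1}+o(1)\Big)\log|x| .
\]
\end{prop}
\begin{proof}
\emph{Step 1. Oscillation on annuli.} Testing \eqref{weak} with $\min\{k,(t+k-w)^+\}$ gives
\[
\int_{\{t<w<t+k\}}|\nabla w|^n\le k\,|\mu|(\R^n)\qquad\text{for }t\in\R,\ k>0.
\]
Let $B$ be a ball and let $m$ be a median of $w$ in $B$. The functions $\min\{k,(w-m)^\pm\}$ vanish on at least half of $B$. The Sobolev--Poincar\'e inequality with exponent $4n$ therefore gives
\[
|B\cap\{|w-m|>k\}|\le C|B|\,k^{-4(n-1)} .
\]
Hence $\int_B|w-m|^n\le C|B|$, with $C$ independent of $B$. By \eqref{decay} and \eqref{sup}, the oscillation of $w$ in $B_{|x|/12}(x)$ is bounded for large $|x|$.

\emph{Step 2. Rescaling.} Put $w_R(x)=w(Rx)-w(Re_1)$ and $t_R=R^ne^{u(Re_1)}$. By Step 1, $w_R$ is locally bounded in $\R^n\setminus\{0\}$ uniformly for large $R$, and $t_R\le C\int_{B_{2R}\setminus B_R}e^u\to0$. The function $-w_R$ solves \eqref{main} with the coefficients $Kt_R$ and $ct_R^{(n-1)/n}$. By \cite{D,T,L}, $w_R$ is bounded in $C^{1,\theta}$ on compact subsets of each closed half space minus the origin. In particular $|x||\nabla w|\le C$. Every sequence $R\to\infty$ has a subsequence along which $w_R$ converges, in $C^1$ on these sets, to a function $w_\infty$. This function is $n$-harmonic in $\R^n\setminus\{0\}$ and satisfies $|x||\nabla w_\infty|\le C$.

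\emph{Step 3. The limit is $\beta\log|x|$} (compare \cite{KV}). Let $g$ be a positive multiple of an orthogonal matrix. Then $\tilde w=w_\infty\circ g$ is also $n$-harmonic, and $\psi=\tilde w-w_\infty$ is bounded. Put $b=(|\nabla\tilde w|+|\nabla w_\infty|)^{n-2}\le C|x|^{2-n}$. Test both equations with $\eta^2\psi$, where $\eta=\min\{1,(2-|\log|x||/T)^+\}$, and subtract. By \eqref{mono} and Young's inequality,
\[
\int\eta^2b\,|\nabla\psi|^2\le C\int|x|^{2-n}|\nabla\eta|^2\le\frac CT .
\]
Letting $T\to\infty$ shows that $\psi$ is constant. Since $g$ is arbitrary and $w_\infty(e_1)=0$, we get $w_\infty=\beta\log|x|$ for some $\beta\in\R$.

\emph{Step 4. The value of $\beta$.} The flux of $a(\nabla w)$ through $\partial B_R$ equals $\mu(B_R)$. So $|\Sp||\beta|^{n-2}\beta=\mu(\R^n)$, and $\beta$ does not depend on the subsequence. Therefore $\nabla w=\beta x/|x|^2+o(1/|x|)$ and $w=(\beta+o(1))\log|x|$. By \eqref{decay}, $\beta\ge n$. Let $r\to\infty$ in \eqref{P}. The second and third terms tend to zero because $t_r\to0$, so $\frac{n-1}{n}\beta^n=n\beta^{n-1}$. Thus $\beta=\frac{n^2}{n-1}$.
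\end{proof}

\section{Second-order regularity and an integral inequality}
Let $\Omega=\R^n_+$ if $c\ne0$, and $\Omega=\R^n$ if $c=0$. Put
\[
v=ne^{-u/n},\qquad X=a(\nabla v),\qquad P=\frac{(n-1)|\nabla v|^n+nK}{v}.
\]
The problem becomes
\begin{equation}\label{veq}
\dv X=P\quad\text{in }\Omega,\qquad X_n=c\quad\text{on }\partial\Omega .
\end{equation}
Since $e^u$ is locally bounded, $a(\nabla u)\in W^{1,2}_{\rm loc}(\Omega)$ by \cite[Theorem 2.1]{CM}. Hence $X\in W^{1,2}_{\rm loc}(\Omega)$. Where $\nabla u\ne0$, the equation is locally uniformly elliptic and $u$ is smooth. If $c\ne0$, the boundary condition shows that $\nabla u\neq0$ on $\Gamma$. The standard regularity theory for nondegenerate conormal problems then shows that $u$ is smooth up to the boundary in a neighborhood of $\Gamma$. We may therefore define the trace-free matrix
\[
E_{ij}=\partial_jX_i-\frac Pn\delta_{ij}\in L^2_{\rm loc}(\overline\Omega).
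\]

\begin{lem}\label{ident}
In $\Omega$ we have
\begin{equation}\label{ids}
\partial_jP=\frac nv\,\partial_iv\,E_{ij},\qquad \partial_i(v^{1-n}E_{ij})=0,\qquad \tr(E^2)\ge\frac{|E|^2}{n-1}.
\end{equation}
\end{lem}
\begin{proof}
We have $|\nabla v|^n=|X|^{\frac n{n-1}}$, which is a $C^1$ function of $X$. The chain rule gives $P\in W^{1,2}_{\rm loc}$ and $v\,\partial_jP=n\,\partial_iv\,\partial_jX_i-P\,\partial_jv$. This is the first identity. In the sense of distributions,
\[
\partial_iE_{ij}=\frac{n-1}{n}\partial_jP=\frac{n-1}{v}\,\partial_iv\,E_{ij},
\]
and the second identity follows.

Almost everywhere on $\{X=0\}$ we have $\nabla X=0$, hence $P=0$ and $E=0$. Elsewhere $E=A\,D^2v-\frac PnI$, where $A=Da(\nabla v)$ is symmetric and positive definite with condition number $n-1$. So $E=A^{1/2}\tilde EA^{-1/2}$ with $\tilde E$ symmetric, and $\tr(E^2)=|\tilde E|^2\ge|E|^2/(n-1)$.
\end{proof}

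Put $I(R)=\int_{\Omega\cap B_R}v^{1-n}|E|^2$ and $D_R=\Omega\cap(B_{2R}\setminus\overline{B_R})$.

\begin{prop}\label{cacc}
Let $\lambda\in\R$ and $\xi\in\R^n$, with $\xi_n=c$ if $c\neq0$. Put $Z=X-\lambda x-\xi$. Then
\[
I(R)\le\frac{C(n)}{R^2}\int_{D_R}v^{1-n}|Z|^2 .
\]
\end{prop}
\begin{proof}
Let $\eta\in C_c^\infty(B_{2R})$ satisfy $0\le\eta\le1$, $\eta=1$ in $B_R$ and $|\nabla\eta|\le C/R$. Test the second identity in \eqref{ids} with $\eta^2Z_j$. On $\partial\Omega$ we have $Z_n=0$, and $E_{nj}=\partial_jX_n=0$ for $j<n$. So the boundary term, a multiple of $E_{nj}Z_j$, vanishes. Since $E$ is trace free, $E_{ij}\partial_iZ_j=\tr(E^2)$. Thus
\[
\int_\Omega\eta^2v^{1-n}\tr(E^2)=-2\int_\Omega\eta\,v^{1-n}E_{ij}Z_j\,\partial_i\eta .
\]
The last inequality in \eqref{ids} and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\begin{lem}\label{integrate}
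If $E=0$ and $M(R)=o(R)$, then \eqref{cond} holds and $u$ is given in $\Omega$ by \eqref{bubble}, with $\lambda>0$. If $u$ solves \eqref{main}, then $x^0_n=-c/\lambda$.
\end{lem}
\begin{proof}
By \eqref{ids}, $P$ is a constant $n\lambda$, and so $X=\lambda x+\xi$. If $\lambda=0$, then $v$ is affine and positive, so it depends only on $x_n$. Then $M(R)\ge R^{n-1}/C$ for large $R$, contrary to the assumption. If $\lambda<0$, then $v\to-\infty$ at infinity, which is impossible. Hence $\lambda>0$ and $X=\lambda(x-x^0)$. The definition of $P$ gives
\[
\lambda v=K+\tfrac{n-1}{n}(\lambda|x-x^0|)^{\frac n{n-1}},
\]
which is \eqref{bubble}. The boundary condition reads $-\lambda x_n^0=c$. The minimum of $\lambda|x-x^0|$ over $\overline\Omega$ is $c^+$, so the positivity of $v$ on $\overline\Omega$ is equivalent to \eqref{cond}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If \eqref{cond} holds, the functions \eqref{bubble} satisfy \eqref{veq} and have finite volume. Conversely, let $u$ be a solution of finite volume. By Proposition \ref{asym},
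\[
v=|x|^{\frac n{n-1}+o(1)},\qquad |\nabla v|\le Cv/|x|\qquad\text{as }|x|\to\infty .
\]
Proposition \ref{cacc} with $\lambda=0$ and $\xi=ce_n$ gives
\begin{equation}\label{slow}
I(R)\le R^{o(1)} .
\end{equation}

We now choose $\lambda$ and $\xi$ depending on $R$. For large $R$, the values of $v$ on $D_R$ are comparable to one another, and $|\nabla P|\le C|E|/R$ there by \eqref{ids}. Let $n\lambda$ be the mean of $P$ over $D_R$. By Poincar\'e's inequality, with all norms taken in $L^2(D_R)$,
\[
\|\nabla Z\|\le\|E\|+C\|P-n\lambda\|\le C\|E\| .
\]
Choose $\xi_j$ so that $Z_j$ has mean zero over $D_R$, except that $\xi_n=c$ when $c\ne0$. In that case $Z_n$ vanishes on the flat part of $\partial D_R$. In both cases Poincar\'e's inequality gives $\|Z\|\le CR\|E\|$. By Proposition \ref{cacc},
\[
I(R)\le C\big(I(2R)-I(R)\big)
\]
for all large $R$, with $C$ independent of $R$. Hence $I(2^jR)\ge(1+1/C)^jI(R)$. This is compatible with \eqref{slow} only if $I(R)=0$. So $E=0$, and Lemma \ref{integrate} applies.
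\end{proof}

\section{Growth estimates and a hyperplane inequality}
From now on $K>0$ and $c\ge0$. Then $\mu\ge0$, and $w$ is $n$-subharmonic in $\R^n$. Put
\[
N(R)=\max_{\overline{B_R}}w,\qquad\omega(R)=N(16R)-N(R).
\]
Apply Lemma \ref{KM} to $N(16R)-w$, with $r=4R$, at a point of $\overline{B_R}$ where $w=N(R)$. Together with \eqref{P}, this gives
\begin{equation}\label{Pomega}
R\int_{\partial B_R}S_{rr}[w]\le n\,\mu(B_R)\le C\,\omega(R)^{n-1}.
\end{equation}

\begin{lem}\label{growth}
Suppose that $M(R)=o(R^d)$ with $0<d\le1$, and put $\alpha=\frac d{n-1}$. Then $\mu(B_R)=o(R^d)$ and $N(R)=o(R^\alpha)$. Moreover, for each $\ell>0$ there are radii $r_j\to\infty$ such that
\begin{equation}\label{shell}
\int_{\Sigma(r_j,\ell)}|\nabla w|^n=o(r_j^{\,n\alpha-1}).
\end{equation}
\end{lem}
\begin{proof}
The first assertion follows from Proposition \ref{bmass}(ii). By Lemma \ref{eps}, $\int_{B_1(x)}e^u\ge\varepsilon_0$ whenever $w(x)\le0$. So for $R\ge1$ the set $\{w\le0\}\cap B_{4R}$ is covered by at most $M(5R)/\varepsilon_0=o(R)$ balls of radius $2$. Call $r\in[2R,3R]$ \emph{good} if $w>0$ on $\Sigma(r,\ell)$. For large $R$, the good radii have measure at least $R/2$.

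Let $r$ be good, and let $h$ be the $n$-harmonic function in $B_r$ that equals $w$ on $\partial B_r$. Then $h>0$ and $h\ge w$. For $\tau\in(0,1)$, let $k$ be the minimum of $h-w$ over $\overline{B_{\tau R}}$, and put $\phi=\min\{h-w,k\}\in W_0^{1,n}(B_r)$. Since $\phi=k$ in $B_{\tau R}$, Poincar\'e's inequality and \eqref{mono} give
\[
k^n\le C_\tau\int_{B_r}|\nabla\phi|^n\le C_\tau\int_{B_r}\big(a(\nabla h)-a(\nabla w)\big)\cdot\nabla\phi=C_\tau\int\phi\,d\mu\le C_\tau k\,\mu(B_{3R}).
\]
So $k=o(R^\alpha)$ for fixed $\tau$. Harnack's inequality, with a constant $C_0$ depending only on $n$, gives
\[
N(R)\le\sup_{B_R}h\le C_0\inf_{B_R}h\le C_0N(\tau R)+o(R^\alpha).
\]
Fix $\tau$ with $C_0\tau^\alpha\le\frac12$. The function $F(R)=R^{-\alpha}N(R)^+$ is locally bounded and satisfies $F(R)\le\frac12F(\tau R)+o(1)$. Hence $F(R)\to0$. Since $N(R)\ge w(0)$, we get $N(R)=o(R^\alpha)$.

Finally, Caccioppoli's inequality for the subsolution $w^+$ gives
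\[
\int_{B_{4R}}|\nabla w^+|^n\le C\big(N(8R)^+\big)^n=o(R^{n\alpha}).
\]
Averaging over the good radii proves \eqref{shell}.
\end{proof}

The next result does not involve equation \eqref{main}. Put $\eta_r(x)=\min\{1,(r+1-|x|)^+\}$.

\begin{prop}[Hyperplane inequality]\label{hyper}
Let $W$ be continuous and $n$-subharmonic in $\R^n$, let $e\in\Sp$, and let $L,r>0$. If $b:\R\to[0,2]$ is measurable and vanishes outside $(-L,L)$, then
\begin{equation}\label{hyp}
\int_{\R^n}\eta_r(x)\,b(x\cdot e)\,S[W]e\cdot e\,dx\le C(n)L\int_{\Sigma(r,2L+1)}|\nabla W|^n .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1. Regularization.} The functions
\[
W_\delta(x)=\max_{|y|\le1}\big(W(x+y)-|y|^2/\delta\big)
\]
are continuous and $n$-subharmonic, and they decrease to $W$ locally uniformly as $\delta\downarrow0$. On any fixed ball they are semiconvex for small $\delta$. By Caccioppoli's inequality they converge weakly in $W^{1,n}_{\rm loc}$. Testing $\Delta_nW_\delta\ge0$ with $\zeta(W_\delta-W)$, for a cutoff $\zeta\ge0$, gives
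\[
\limsup_{\delta\to0}\int\zeta\,\big(a(\nabla W_\delta)-a(\nabla W)\big)\cdot\nabla(W_\delta-W)\le0 .
\]
By \eqref{mono} the convergence is strong. So we may assume that $W$ is semiconvex, and hence Lipschitz, in $B_{r+2L+2}$. Only points of this ball will matter.

For almost every $t$, the function $W$ is differentiable at almost every point of $\Pi=\{x\cdot e=t\}$ in this ball. It suffices to prove, for such $t\in(-L,L)$, that
\begin{equation}\label{slice}
\int_\Pi\eta_r\,S[W]e\cdot e\le C(n)\int_{\Sigma(r,2L+1)}|\nabla W|^n .
\end{equation}
Changing the signs of $e$ and $t$ if necessary, we may assume $t\ge0$. For the rest of the proof we use orthonormal coordinates $(x_1,\hat x)$ with $x_1=x\cdot e-t$. Then $\partial_1\eta_r\le0$ in $\{x_1>0\}$.

\emph{Step 2. The running maximum.} For $x_1>0$ define
\[
U(x_1,\hat x)=\max_{|s|\le x_1}W(s,\hat x).
\]
This function is Lipschitz and nondecreasing in $x_1$. It is also $n$-subharmonic. Indeed, let $W^*(x)=\max\{W(x_1,\hat x),W(-x_1,\hat x)\}$. In a slab $\{q<x_1<2q\}$ we have $U(x)=\max_{0\le s\le2q}W^*(x_1-s,\hat x)$, a supremum of translates of $W^*$.

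Let $\zeta\ge0$ be Lipschitz with compact support in $\{x_1>0\}$, and let $U_\tau(x)=U(x_1-\tau,\hat x)$ for small $\tau>0$. Test $\Delta_nU\ge0$ with $\zeta(U-U_\tau)\ge0$. By the convexity of $\Phi$,
\[
\int\zeta\,\big(\Phi(\nabla U)-\Phi(\nabla U_\tau)\big)+\int(U-U_\tau)\,a(\nabla U)\cdot\nabla\zeta\le0 .
\]
Move the translation in the first integral onto $\zeta$, divide by $\tau$ and let $\tau\downarrow0$. We obtain $\int S[U]e\cdot\nabla\zeta\le0$. Now take $\zeta=\eta_r\gamma_\epsilon$ with $\gamma_\epsilon=\min\{1,(x_1/\epsilon-1)^+\}$. Then
\begin{equation}\label{layer}
\frac1\epsilon\int_{\{\epsilon<x_1<2\epsilon\}}\eta_r\,S[U]e\cdot e\le-\int_{\{x_1>0\}}\gamma_\epsilon\,S[U]e\cdot\nabla\eta_r .
\end{equation}

\emph{Step 3. The gradient of $U$.} Let $U$ be differentiable at $x$. Choose $s$ with $|s|\le x_1$ and $U(x)=W(s,\hat x)$, and let $p=(p_1,\hat p)$ be a subgradient of the semiconvex function $W$ at $(s,\hat x)$. There are two cases.
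\begin{itemize}
\item If $s=\pm x_1$, then $y\mapsto W(\pm y_1,\hat y)$ touches $U$ from below at $x$. So $\nabla U(x)=(\pm p_1,\hat p)$.
\item If $|s|<x_1$, then $p_1=0$, and $y\mapsto W(s,\hat y)$ touches $U$ from below at $x$. So $\nabla U(x)=(0,\hat p)$.
\end{itemize}
In both cases $S[U]e\cdot e=|p|^{n-2}p_1^2-\Phi(p)$ at $x$. If $W$ is differentiable at $(0,\hat x)$, then $p\to\nabla W(0,\hat x)$ as $x_1\to0$, by the upper semicontinuity of the subdifferential. By dominated convergence, the left side of \eqref{layer} tends to the left side of \eqref{slice}.

It remains to bound the right side of \eqref{layer}. Where $\partial_1U=0$, we have
\[
-S[U]e\cdot\nabla\eta_r=\Phi(\nabla U)\,\partial_1\eta_r\le0 .
\]
Where $\partial_1U\ne0$, the first case above occurs, so $|S[U]|\le C|\nabla W(x_1,\hat x)|^n+C|\nabla W(-x_1,\hat x)|^n$ almost everywhere. Reflection in $\Pi$ changes the distance to the original origin by at most $2t$. Hence the support of $\nabla\eta_r$ and its mirror image both lie in $\Sigma(r,2L+1)$. This proves \eqref{slice}.
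\end{proof}

\section{Proof of Theorem \ref{T2}}
\subsection{The case $n\ge3$}
We show that $\mu(\R^n)<\infty$. Since $K>0$ and $c\ge0$, the volume is then finite, and Section 5 applies.

Suppose that $\mu(\R^n)=\infty$. Lemma \ref{growth} applies with $d=\frac{n-1}{n}$ and $\alpha=\frac1n$, so $\omega(R)=o(R^{1/n})$ and the right side of \eqref{shell} is $o(1)$. By \eqref{Pomega}, $\omega(R)\to\infty$.

\emph{Step 1. Choice of scales.} As in the classical method of P\'olya peaks, let $R_k$ maximize $R^{-1/n}\omega(R)$ over $[k,\infty)$, and put $\omega_k=\omega(R_k)$. Then $\omega_k\to\infty$, and $\omega(tR_k)\le t^{1/n}\omega_k$ for $t\ge1$. The $n$-subharmonic functions
\[
w_k(x)=\frac{w(R_kx)-N(R_k)}{\omega_k}
\]
satisfy, with $C_1=C_1(n)$,
\begin{equation}\label{wk}
w_k\le0\ \text{ in }B_1,\qquad\max_{\overline{B_{16}}}w_k=1,\qquad w_k\le C_1t^{1/n}\ \text{ in }B_t\quad(t\ge1).
\end{equation}
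The last bound comes from summing $\omega(16^iR_k)\le16^{i/n}\omega_k$. By \eqref{Pomega},
\begin{equation}\label{small}
r\int_{\partial B_r}S_{rr}[w_k]\le C\,\frac{\omega(rR_k)^{n-1}}{\omega_k^n}\le\frac{C}{\omega_k}\,r^{\frac{n-1}{n}}\qquad\text{for }r\ge1 .
\end{equation}

\emph{Step 2. Two modifications of $w_k$.} For $L\ge64$, let $h_k$ be the $n$-harmonic function in $B_L$ that equals $w_k$ on $\partial B_L$. Then $w_k\le h_k\le C_1L^{1/n}$. The nonnegative $n$-harmonic function $C_1L^{1/n}-h_k$ is at most $C_1L^{1/n}$ at some point of $\overline{B_{16}}$. Harnack's inequality and the interior gradient estimate give $|\nabla h_k|\le C(n)L^{\frac1n-1}$ in $B_{L/4}$. By \eqref{wk}, we can fix $L=L(n)$ so large that $h_k\ge\frac34$ in $B_{16}$ for all $k$.

Fix a nonzero $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, and let $g_k\in W^{1,n}(B_L)\cap C(\overline{B_L})$ solve
\[
\Delta_ng_k=\epsilon\varphi\quad\text{in }B_L,\qquad g_k=w_k\quad\text{on }\partial B_L .
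\]
For $j\ge0$, the function $z=(|h_k-g_k|-j)^+$ satisfies $\int|\nabla z|^n\le C\epsilon\int z$, by \eqref{mono}. Stampacchia's iteration gives $\|h_k-g_k\|_\infty\le C\epsilon^{1/(n-1)}$, with $C$ independent of $k$. We fix $\epsilon>0$ so small that this is at most $\frac14$. Then
\begin{equation}\label{gk}
\tfrac12\le g_k\le C\qquad\text{in }B_{16}.
\end{equation}
In $B_L$ put $W_k=\max\{w_k,g_k\}$ and $W_k'=h_k$, and extend both by $w_k$ outside $B_L$. These functions are continuous and $n$-subharmonic in $\R^n$. By \eqref{wk} and \eqref{gk}, $W_k=g_k$ in $B_1$.

\emph{Step 3. Averaging over hyperplanes.} Let $de$ be the rotation invariant probability measure on $\Sp$. For a bounded Borel function $b$ on $\Sp\times\R$, define
\[
Q_b(x)=\int_{\Sp}b(e,x\cdot e)\,e\otimes e\,de .
\]
Let $b_0(e,t)=\mathbf 1_{\{|t|<L\}}$. For fixed $k$, rescaling \eqref{shell} with $\ell=(2L+1)R_k$ gives radii $r_j\to\infty$ such that $\int_{\Sigma(r_j,2L+1)}|\nabla w_k|^n\to0$. Integrating \eqref{hyp} over $e$, we find
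\begin{equation}\label{avg}
\limsup_{j\to\infty}\int\eta_{r_j}\,S[W]:Q_b\le0\qquad\text{for }W\in\{W_k,W_k'\},\quad0\le b\le2b_0 .
\end{equation}

In $B_L$ we have $Q_{b_0}=I/n$. For $|x|=r>L$, the matrix $Q_{b_0}(x)$ is invariant under the orthogonal maps that fix $x$. Since $S[w_k]$ is trace free, this gives
\[
S[w_k]:Q_{b_0}=-\kappa(L/r)\,S_{rr}[w_k],\qquad\kappa(s)=\frac1{n-1}\int_{\{|\vartheta_1|<s\}}(1-n\vartheta_1^2)\,d\vartheta ,
\]
where $\vartheta$ runs over $\Sp$. The integrand decreases in $|\vartheta_1|$ and has mean zero over $\Sp$. So $0\le\kappa(s)\le Cs$. By \eqref{small}, for every $j$,
\begin{equation}\label{tail}
\int_{\R^n\setminus B_L}\eta_{r_j}\,S[w_k]:Q_{b_0}\ge-\frac C{\omega_k}\int_L^\infty r^{-1-\frac1n}\,dr\ge-\frac{C}{\omega_k}.
\end{equation}

Let $\chi\in C_c^\infty(B_1)$. Fourier inversion in polar coordinates shows that $D^2\chi=Q_\beta$, where $\beta(e,t)$ is a constant multiple of
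\[
\operatorname{Re}\int_0^\infty s^{n+1}\widehat\chi(se)\exp(ist)\,ds .
\]
This function is bounded, and after multiplying $\chi$ by a positive constant we may assume $|\beta|\le1$. Put $b_\pm=(1\pm\beta)b_0$. Then $0\le b_\pm\le2b_0$ and $Q_{b_+}+Q_{b_-}=2Q_{b_0}$. In $B_L$ we have $Q_{b_\pm}=I/n\pm D^2\chi$. Therefore, for $r_j>L$,
\begin{multline*}
\int\eta_{r_j}\,S[W_k]:Q_{b_+}+\int\eta_{r_j}\,S[W_k']:Q_{b_-}\\
=\int_{B_1}\big(S[g_k]-S[h_k]\big):D^2\chi+2\int_{\R^n\setminus B_L}\eta_{r_j}\,S[w_k]:Q_{b_0}.
\end{multline*}
By Lemma \ref{poho}, the first integral on the right equals $-\epsilon\int\varphi\,\nabla g_k\cdot\nabla\chi$. Let $j\to\infty$ and use \eqref{avg} and \eqref{tail}. Doing the same with $-\chi$, we obtain
\begin{equation}\label{key}
\Big|\int\varphi\,\nabla g_k\cdot\nabla\chi\Big|\le\frac{C_\chi}{\epsilon\,\omega_k}\longrightarrow0\qquad\text{as }k\to\infty .
\end{equation}

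\emph{Step 4. Conclusion.} By \eqref{gk} and \cite{D,T}, a subsequence of $g_k$ converges in $C^1(\overline{B_1})$ to a solution $g$ of $\Delta_ng=\epsilon\varphi$. By \eqref{key} and density, $\int\varphi\,\nabla g\cdot\nabla\chi=0$ for all $\chi\in C_c^1(B_1)$. Taking $\chi=g$ near the support of $\varphi$, we find that $\nabla g=0$ in the nonempty open set $\{\varphi>0\}$. This contradicts $\Delta_ng=\epsilon\varphi$. Hence $\mu(\R^n)<\infty$. \qed

\subsection{The case $n=2$}
Here we combine Lemma \ref{growth} with the classical holomorphic differential, as used in \cite{HW,GM}. With $z=x_1+ix_2$, the function
\[
q=u_{zz}-\tfrac12u_z^2
\]
is holomorphic in $\Omega$. If $c>0$, differentiating the boundary condition along $\Gamma$ gives $u_{12}=\frac12u_1u_2$. So $q$ is real on $\Gamma$ and extends to an entire function by reflection. In terms of the even extension of $u$, we have $q=\partial_z^2u-\frac12u_z^2-\frac c2\sigma$ in the sense of distributions. The mean value property with a smooth radial weight, and one integration by parts, give
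\[
|q(\zeta)|\le C\int_{B_1(\zeta)}\big(|\nabla u|+|\nabla u|^2\big)+C\mu(B_1(\zeta)).
\]
Integrate this over $|\zeta|=r_j$, where $r_j$ comes from Lemma \ref{growth} with $d=\ell=1$. Since $\Sigma(r_j,1)$ has area $4\pi r_j$, we get
\[
\int_{\partial B_{r_j}}|q|\le C\int_{\Sigma(r_j,1)}\big(|\nabla u|+|\nabla u|^2\big)+C\mu(B_{r_j+1})=o(r_j).
\]
By Cauchy's formula, $q\equiv0$. Hence $v_{zz}=-\frac12vq=0$, which means $E=0$. Lemma \ref{integrate} completes the proof. \qed

\appendix
\section{Solutions with linear volume growth}\label{app}
Let $K=1$; other positive values of $K$ follow by dilation. Consider the equation
\[
U(\rho)=-\int_0^\rho\Big(t^{2-n}\int_0^ts^{n-2}e^{U(s)}\,ds\Big)^{\frac1{n-1}}dt .
\]
On a short interval $[0,\rho_0]$, the right side is a contraction on the continuous functions with values in $[-1,0]$. The solution extends to $[0,\infty)$ because $e^U\le1$. For $\rho\ge1$ we have $-U'(\rho)\ge C^{-1}\rho^{-\frac{n-2}{n-1}}$. So $U(\rho)\le C-C^{-1}\rho^{\frac1{n-1}}$, and $\int_0^\infty\rho^{n-2}e^U\,d\rho<\infty$. The function
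\[
u(x)=U\big(|(x_2,\dots,x_n)|\big)
\]
solves \eqref{entire}, as well as \eqref{main} with $c=0$. It does not depend on $x_1$, and its volume in $B_R$ is comparable to $R$.

For $n=2$ and any $c\in\R$, the function $u=\log\big(2/\cosh^2(x_2+t)\big)$ with $\sqrt2\sinh t=c$ solves \eqref{main}. It also has linear volume growth.

\end{document}
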